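\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Ex}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\wo}{\widehat\omega}

\begin{document}

\title[The theta correspondence for Lie supergroups]{The theta correspondence for dual pairs of real Lie supergroups}
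\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We restrict the metaplectic representation of a Lie supergroup to a real dual pair in which both members may be non-compact and have a non-zero odd part. For unitary, general linear and orthosymplectic pairs we prove Howe duality for every irreducible Harish-Chandra supermodule, typical or not, whose infinitesimal character avoids finitely many hyperplanes. There is no condition on the superdimensions. We then show that the resulting theta correspondence lifts the classical one between the even subgroups, and we decide which of these supermodules occur. Examples show that some hyperplanes have to be excluded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classical setting}

Let $\omega$ be the Fock model of the metaplectic representation attached to a real symplectic space $W$. A reductive dual pair consists of two reductive subgroups $G,G'\subseteq \mathrm{Sp}(W)$, each the centraliser of the other. If $\pi$ is an irreducible Harish-Chandra module for the metaplectic cover of $G$, then the largest $\pi$-isotypic quotient of $\omega$ has the form $\pi\boxtimes\Theta(\pi)$. Howe \cite{H2} proved that $\Theta(\pi)$ has finite length, that it is zero or has a unique irreducible quotient $\theta(\pi)$, and that $\theta(\pi)$ determines $\pi$. This statement is called Howe duality, and $\pi\mapsto\theta(\pi)$ is the theta correspondence. It is the main way in which $\omega$ is used to construct and compare representations of classical groups.

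\subsection{Dual pairs of Lie supergroups}

The metaplectic representation extends to the metaplectic Lie supergroup \cite{dGM}. Claerebout \cite{Cl} constructed its Schr\"odinger and Fock models for $\mathrm{Mp}(2m|2n,2n)$ and identified its even half with a minimal representation. Merino and Salmasian \cite{MS} classified the dual pairs in an orthosymplectic Lie supergroup and proved the double commutant theorem for them. Howe duality for the real pairs is the natural next question, and it is recorded as open in \cite{LM}.

There are two obstacles. Howe's proof uses a positive definite form on the Fock space and complete reducibility under compact subgroups, and neither is available for the odd directions. Moreover, the literal statement is false. Example \ref{Ex_22} shows that it fails for $(\mathrm{GL}(2|2,\R),\mathrm{GL}(k'|l',\R))$, whatever the value of $k'-l'$. We prove that the failure is confined to finitely many hyperplanes, and we describe the correspondence outside them.

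\subsection{Relation to other works}

When one member acts locally finitely on the Fock space, dualities for Lie superalgebras go back to \cite{H1} and \cite{Ni}; see \cite[Chapter 5]{CW}, and \cite{MS,LM} for pairs involving $\mathrm{SpO}(2n|1)$. The closest earlier work on non-compact pairs is that of Lu and Howe \cite{LH}. They treat $(\mathrm O(p,q),\mf{osp}(2|2))$ and connect it with Zuckerman translation. We know of no earlier result for two non-compact supergroups.

Howe's theorem for the even subgroups is an input to our proof. We also borrow three ideas. Following Duflo \cite{Du}, in the form given by Bernstein and Gelfand \cite{BG}, we test a module on a highest weight vector. We study joint highest weight vectors in the spirit of Kashiwara and Vergne \cite{KV}. Finally, we recover a supermodule from one even constituent, as is done in other settings in \cite{Pe,Go,CM}.

\subsection{Main results}

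We consider the following pairs $(G,G')$, with $G$ the smaller member and with arbitrary signatures.
\begin{itemize}
\item The unitary pairs $(\mathrm U(p,q|r,s),\mathrm U(p',q'|r',s'))$.
\item The pairs $(\mathrm{GL}(k|l,\mathbb D),\mathrm{GL}(k'|l',\mathbb D))$ for $\mathbb D=\R$ and $\mathbb D=\mathbb H$.
\item The pairs $(\mathrm{OSp}(p,q|2l),\mathrm{SpO}(2l'|r,s))$ with $p+q$ even and $r+s>2l$, and their quaternionic forms.
\end{itemize}
Let $G_0$ and $G_0'$ be the even subgroups and $\theta_0$ their theta correspondence. Generic irreducible supermodules of $G$ are introduced in Definition \ref{Def_generic}. There is a finite set $\Xi\subset\frac14\Z$, depending only on the dimensions, such that $\pi$ is generic as soon as one $G_0$-composition factor has an infinitesimal character without coordinates in $\Xi$. In particular, atypical supermodules are allowed.

A generic $\pi$ is determined by an irreducible $G_0$-submodule $\pi^\tp$. Theorem \ref{Th_main} states the following, in terms of two explicit translation equivalences $T$ and $T'$.
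\begin{itemize}
\item \textbf{Occurrence.} The supermodule $\pi$ occurs in the correspondence if and only if $T\pi^\tp$ occurs in the classical one.
\item \textbf{Howe duality.} It then has exactly one irreducible partner $\theta(\pi)$, with multiplicity one. Among all irreducible supermodules, generic or not, $\pi$ is the only partner of $\theta(\pi)$. For the real orthosymplectic pairs this holds up to conjugation by $\mathrm O(p,q)$.
\item \textbf{Comparison.} The supermodule $\theta(\pi)$ is generated by a distinguished irreducible $G_0'$-submodule $\theta(\pi)^\circ$, and the following diagram commutes.
\end{itemize}
\[
\begin{tikzcd}[row sep=1cm,column sep=2.2cm]
\pi \arrow[mapsto]{r}{\theta}\arrow[mapsto]{d} & \theta(\pi)\arrow[mapsto]{d}\\
T\pi^\tp \arrow[mapsto]{r}{\theta_0} & T'\theta(\pi)^\circ
\end{tikzcd}
\]

\subsection{Structure of the paper}

Section \ref{S_prelim} describes the pairs and collects the classical results we need. In Section \ref{S_generic} we define $\pi^\tp$, genericity, $T$ and $T'$. Section \ref{S_joint} is the core of the paper. There we show that a joint highest weight vector always has a non-zero component along a certain pure spinor, possibly after applying elements of $\g'$. Section \ref{S_theta} deduces the main theorem. Section \ref{S_exc} contains the counterexamples and lists the cases we leave open. Two calculations are postponed to Appendix \ref{App}.

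\subsection{Notations and conventions}

Lie superalgebras and modules are complex, and $\mc U(\cdot)$ is the enveloping algebra. We identify a supermodule with its parity shift and allow odd homomorphisms. For a reductive Lie algebra, a vector \emph{of highest weight $\lambda$} is a non-zero vector of weight $\lambda-\rho$ killed by the positive root vectors, so it has infinitesimal character $\lambda$. We call $\lambda$ \emph{dominant} if $\langle\lambda,\alpha^\vee\rangle\notin\Z_{<0}$ for all positive roots $\alpha$. The lexicographic order on $\C$, real part first, is written $\succ$.

\section{Preliminaries}\label{S_prelim}

\subsection{The dual pairs}

Let $V=A\oplus B$ and $V'=A'\oplus B'$ be complex supervector spaces with even parts $A$ and $A'$. We assume
\[
\dim A\le\dim A',\qquad \dim B\le\dim B',
\]
and put $\sdim V=\dim A-\dim B$, and likewise for $V'$. We distinguish two cases.
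\begin{itemize}
\item \textbf{The linear case.} Here $\g=\mf{gl}(V)$, $\g'=\mf{gl}(V')$ and $W=(V\otimes V')\oplus(V\otimes V')^*$. The real forms are the unitary and general linear pairs.
\item \textbf{The orthosymplectic case.} Here $A,B'$ are orthogonal, $B,A'$ are symplectic, $\g=\mf{osp}(V)$, $\g'=\mf{spo}(V')$ and $W=V\otimes V'$. We assume that $\dim A$ is even and $\dim B<\dim B'$. For the real pairs we replace $\mathrm O(p,q)$ and $\mathrm O(r,s)$ by $\mathrm{SO}(p,q)$ and $\mathrm{SO}(r,s)$, because reflections need not lift to commuting even operators on spinors. Conjugation by a reflection in $\mathrm O(p,q)$ is denoted by $\sigma$.
\end{itemize}
The even parts are $\g_0=\g(A)\oplus\g(B)$ and $\g_0'=\g(A')\oplus\g(B')$, where $\g(C)$ is the general linear, orthogonal or symplectic algebra of $C$. We put $\mf h=\g_0\oplus\g_0'$. We call $\g(A),\g(A')$ \emph{partners}, and likewise $\g(B),\g(B')$.

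A \emph{standard module} of $\g(C)$ is $C$, or in the linear case $C$ or $C^*$. We write $\mathbf C$ for the direct sum of the standard modules. Fix Borel subalgebras with nilradicals $\mf n(C)$. Each standard module has a basis $e_1,e_2,\dots$ of vectors of weights $\varepsilon_1,\varepsilon_2,\dots$ in which $\mf n(C)$ is strictly upper triangular. The dual basis vectors $e_i^*$ lie in $\mathbf C$. The \emph{coordinates} of a weight $\lambda$ are the numbers $\lambda_i=(\lambda,\varepsilon_i)$, taken over all standard modules, where the non-zero $\varepsilon_i$ have length one. The non-zero coordinates come in opposite pairs.

The space $W_{\bar0}$ is spanned by tensors $w(a,a')$ and $w(b,b')$, and $W_{\bar1}$ by tensors $\gamma(a,b')$ and $\gamma(b,a')$, with $a\in\bA$, $b\in\bB$, $a'\in\bA'$, $b'\in\bB'$. The order of the arguments is immaterial. In the linear case such a symbol is zero if exactly one argument lies in a dual space.

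\subsection{The metaplectic representation}

The Weyl--Clifford algebra of $W$ is $\mc W=\mc W_0\otimes\mathrm{Cl}$, where $\mc W_0$ is the Weyl algebra of $W_{\bar0}$ and $\mathrm{Cl}$ is the Clifford algebra of $W_{\bar1}$. The algebras $\g$ and $\g'$ map to its symmetrised quadratic elements. The images of their odd parts are spanned by
\begin{align}
Q(a,b)&=c_1\sum_u w(a,u)\gamma(b,u^*)+c_2\sum_v w(b,v)\gamma(a,v^*),\label{Eq_Q}\\
Q'(a',b')&=c_3\sum_u w(a',u)\gamma(b',u^*)+c_4\sum_v w(b',v)\gamma(a',v^*).\label{Eq_Qp}
\end{align}
Here each argument lies in a standard module, and in the linear case exactly one of the two lies in a dual space. Each sum runs over a basis of the standard module for which its terms are non-zero. The $c_i$ are non-zero constants whose values play no role.

Since $\dim W_{\bar1}$ is even, $\mathrm{Cl}=\mathrm{End}(S)$ for the spinor module $S$. Hence every $\mc W$-module has the form $\mc N=\Hom(S,\mc N_0)$ for a $\mc W_0$-module $\mc N_0$, with $(w\xi)(s)=w\xi(s)$ and $(\gamma\xi)(s)=\xi(\gamma s)$ for $w\in W_{\bar0}$ and $\gamma\in W_{\bar1}$. The algebra $\mf h$ acts on $\mc N$, $S$ and $\mc N_0$, and
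\begin{equation}\label{Eq_ev}
x\cdot\xi(s)=(x\xi)(s)+\xi(xs),\qquad x\in\mf h.
\end{equation}

Let $K$ and $K'$ be the covers of maximal compact subgroups of $G_0$ and $G_0'$ obtained by pulling back $\mathrm{Mp}(W_{\bar0})\times\mathrm{Spin}(W_{\bar1})$. A \emph{$G$-module} is a $(\g,K)$-supermodule and a \emph{$G_0$-module} is a $(\g_0,K)$-module, and similarly for $G'$. An irreducible $G$-module has finite length over $G_0$. Let $\wo_0$ be the completion of the Fock module of $\mc W_0$ to formal power series, and put $\wo=\Hom(S,\wo_0)$.

\begin{Def}
For a $G$-module $X$ and a $G_0$-module $M$, let $N(X)$ and $N_0(M)$ be the $K'$-finite parts of $\Hom_G(X,\wo)$ and $\Hom_{G_0}(M,\wo_0)$. Irreducible modules $\pi$ and $\pi'$ of $G$ and $G'$ \emph{correspond} if $\pi'$ embeds in $N(\pi)$.
\end{Def}

The space $\wo$ is the linear dual of the contragredient Fock module. So $N(\pi)$ is the contragredient of a module $\Theta(\pi^\vee)$, and an irreducible socle of $N(\pi)$ means a unique irreducible quotient of $\Theta(\pi^\vee)$. We work with submodules throughout.

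Write $S=\bigoplus_i F_i\boxtimes F_i'$ as a sum of irreducible $\mf h$-modules. If $L$ is a $G_0$-submodule which generates the $G$-module $X$, then restriction to $L$ gives an embedding of $G_0'$-modules
\begin{equation}\label{Eq_restr}
N(X)\hookrightarrow \bigoplus_i F_i'^{\,*}\otimes N_0(F_i\otimes L).
\end{equation}
It is an isomorphism if $X=\mc U(\g)\otimes_{\mc U(\g_0)}L$.

\subsection{The even pair}

\begin{theorem}[Howe]\label{Th_Howe}
Let $L$ be an irreducible $G_0$-module. Then $N_0(L)$ has finite length. Suppose that $N_0(L)\neq0$ and, in the orthosymplectic case, that $L$ has no zero coordinate on $A$. Then $N_0(L)$ has an irreducible socle $\theta_0(L)$. This socle determines $L$, up to $\sigma$ for the real orthosymplectic pairs.
\end{theorem}

\begin{proof}
This is \cite[Theorem 2.1]{H2}, except that we use special orthogonal groups. Without a zero coordinate, $L$ and $L^\sigma$ have different infinitesimal characters if $A\neq0$, so $L$ induces irreducibly to $\mathrm O(p,q)$. Next, since $r+s>2l$, an irreducible representation of $\mathrm O(r,s)$ and its twist by $\det$ cannot both occur with $\mathrm{Sp}(2l,\R)$. This is part of the conservation relation \cite{SZ}, which applies to Harish-Chandra modules by \cite{BS}. Hence the representations that occur stay irreducible and distinct on $\mathrm{SO}(r,s)$.
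\end{proof}

\begin{theorem}[\cite{Pr}]\label{Th_inf}
For $C\in\{A,B\}$ there is a list $\rho_C$ of elements of $\frac12\Z$, of absolute value at most $\frac12\dim C'$, with the following property. A vector in a $\mc W_0$-module with generalised infinitesimal character $\lambda$ for $\g(C)$ has generalised infinitesimal character $\lambda^\sharp$ for $\g(C')$, where $\lambda^\sharp$ is obtained by appending $\rho_C$ to $\lambda$.
\end{theorem}

This is an identity between the images of the two centres in $\mc W_0$, so it holds in every $\mc W_0$-module. If $B'$ is orthogonal of even dimension, then $\rho_B$ contains $0$, so no sign ambiguity arises.

\subsection{Bimodules and translation functors}

Let $\mf r$ be a reductive Lie algebra, $\lambda$ a dominant weight and $M(\lambda)$ the Verma module of highest weight $\lambda$. We use three standard facts; see \cite[Sections 2, 4 and 5]{BG} and \cite[Chapter VII]{KnV}.
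\begin{itemize}
\item[(T1)] If $X$ has generalised infinitesimal character $\lambda$ and $F$ is finite-dimensional, then $F\otimes X$ has only the characters $\lambda+\nu$, with $\nu$ a weight of $F$.
\item[(T2)] Let $F$ be finite-dimensional and irreducible with highest weight $\mu$ in the usual, unshifted sense. Suppose $\mu$ is orthogonal to all roots orthogonal to $\lambda$. Let $T_\mu X$ be the component of $F\otimes X$ of character $\lambda+\mu$. Then $T_\mu$ is an equivalence from generalised character $\lambda$ to $\lambda+\mu$, also for Harish-Chandra modules. Its inverse is the corresponding component of $F^*\otimes-$. Such functors satisfy $T_\mu T_\nu\cong T_{\mu+\nu}$.
\item[(T3)] Let $\mc B\ne0$ be a $\mc U(\mf r)$-bimodule which is a sum of finite-dimensional irreducible modules under the adjoint action, and which has infinitesimal character $\lambda$ on the right. Then $\mc B\otimes_{\mc U(\mf r)}M(\lambda)\ne0$.
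\end{itemize}
For (T3), the functor $-\otimes M(\lambda)$ is fully faithful on finitely generated bimodules by \cite[Theorem 5.9]{BG}. The general case follows by taking direct limits, because these bimodules are sent to finitely generated modules.

\begin{lemma}\label{Lem_test}
Let $(\mc A,\mf r)$ be $(\mc U(\g),\g_0)$ or $(\mc W,\mf h)$. Let $Y\neq0$ be an $\mf r$-submodule of an $\mc A$-module, with dominant infinitesimal character $\lambda$. Then some $\mc A$-module contains a vector $\xi$ of highest weight $\lambda$ for $\mf r$ such that $\Ann_{\mc A}(Y)\,\xi=0$.
\end{lemma}

\begin{proof}
The left ideal $\Ann_{\mc A}(Y)$ is stable under right multiplication by $\mf r$. So (T3) applies to $\mc B=\mc A/\Ann_{\mc A}(Y)$. The $\mc A$-module $\mc B\otimes M(\lambda)$ is therefore non-zero, and it is generated by $\xi=1\otimes v_\lambda$.
\end{proof}

We call $\xi$ the \emph{test vector} of $Y$.

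\section{The generic supermodules}\label{S_generic}

\subsection{Heights}

Put $R=10(\dim A+\dim B+\dim A'+\dim B')^2$. A number is \emph{small} if it lies in $\frac12\Z\cap[-R,R]$. The constant is chosen generously, so that all shifts of coordinates made below, and the combinations of them that we form, are small. Choose a set $\Pi$ with $\Pi+\frac12=\Pi$ and $\Pi\sqcup-\Pi=\C\setminus\frac14\Z$, and put
\[
P=\Pi\cup\{x\in\tfrac14\Z: x>R\}.
\]
Then $P$ is disjoint from $-P$ and contains no small number. A sum of two elements of $P$ is never an integer $\le0$.

\begin{Def}
A $G_0$-module of finite length is \emph{far} if no composition factor has a coordinate on $\bB$ in $\frac14\Z\cap[-2R,2R]$. The \emph{height} $\hgt(\lambda)$ of an infinitesimal character of $\g_0$, or of $\g_0'$, is the sum of the real parts of those coordinates on $\bB$, or on $\bB'$, which lie in $P$. The height of a module is the largest height of its characters.
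\end{Def}

We represent the character of a far irreducible $G_0$-module by a weight $\lambda$ of the following form. On each standard module of $\g(B)$, the coordinates in $P$ come first and have decreasing real parts. On each standard module of $\g(A)$, the coordinates decrease for $\succeq$. If $A$ is orthogonal, this may require interchanging the two middle basis vectors. Such a $\lambda$ is dominant.

Write $\bB=\bB_+\oplus\bB_-$, where $\bB_\pm$ is spanned by the basis vectors with coordinate in $\pm P$, and put $n=\dim\bB_+$. Let $h(\nu)$ be the sum of the coordinates of $\nu$ on $\bB_+$. If $\nu$ has small coordinates, then $\hgt(\lambda+\nu)=\hgt(\lambda)+h(\nu)$.

Let $\mf u\subseteq\g_{\bar1}$ be spanned by the $Q(a,b)$ with $b\in\bB_+$. Together with the Borel subalgebra of $\g_0$ it spans a Borel subalgebra $\mf b$ of $\g$. The sum of the roots of $\mf u$ is $\beta-2c\,\tr$, where $\beta$ is the weight of $\g(B)$ with coordinates $\dim A$ on $\bB_+$. In the linear case $\tr$ is the trace of $\mf{gl}(A)$ and
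\[
c=\tfrac12\big(\dim(\bB_+\cap B)-\dim(\bB_+\cap B^*)\big).
\]
In the orthosymplectic case the term $c\,\tr$ is absent.

\subsection{The top component}

For a far $G$-module $X$, let $X^\tp$ be the sum of its generalised eigenspaces of maximal height.

\begin{Prop}\label{Prop_top}
If $\pi$ is irreducible and far, then $\pi^\tp$ is an irreducible $G_0$-module, and it determines $\pi$. Its test vector is killed by $\mf u$.
\end{Prop}

\begin{proof}
Let $X$ be any far $G$-module of finite length. Let $L\subseteq X^\tp$ be irreducible, with character $\lambda$ and test vector $\xi$. Some ideal $J$ of the centre of $\mc U(\g_0)$ kills $X$ and vanishes only at the characters of $X$. Since $J\,\mc U(\g)$ kills $L$, it kills $\xi$. If $\mf u\xi\ne0$, then $\mf u\xi$ contains a highest weight vector of height $\hgt(\lambda)+1$, which is not killed by $J$. Hence $\mf u\xi=0$.

So $\mc U(\g)\xi$ is a quotient of a Verma module for $\mf b$. That module has a filtration by Verma modules of $\g_0$, and all but the first have smaller height. Hence $(\mc U(\g)\xi)^\tp=\mc U(\g_0)\xi$. Put $\mc B=\mc U(\g)/\Ann(L)$, and let $\mc B^\tp$ be its summand of height $\hgt(\lambda)$ for the left action. We have shown that $-\otimes M(\lambda)$ kills $\mc B^\tp/\mc U(\g_0)1$. This bimodule is zero by (T3), and therefore
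\[
(\mc U(\g)L)^\tp=L.
\]
For $X=\pi$ this gives $\pi^\tp=L$. If $\pi_1^\tp\cong\pi_2^\tp$, take for $L$ the diagonal in $X=\pi_1\oplus\pi_2$. It generates a proper submodule, which is the graph of an isomorphism.
\end{proof}

\begin{lemma}\label{Lem_ind}
Let $L$ be an irreducible $G_0$-module with no coordinate on $\bB$ in $\frac14\Z\cap[-3R,3R]$. Define $L_1$ by $T_{\beta-2c\,\tr}L_1=L$, and put $I=\mc U(\g)\otimes_{\mc U(\g_0)}L_1$. Then $I$ is far, one of its composition factors has top component $L$, and all others have smaller height.
\end{lemma}

\begin{proof}
As a $G_0$-module, $I$ has a filtration with subquotients $\Lambda^j\g_{\bar1}\otimes L_1$. On the weights of $\Lambda\g_{\bar1}$, the function $h$ attains its maximum only at $\beta-2c\,\tr$, which has multiplicity one. By (T1) and (T2), $I^\tp\cong L$.
\end{proof}

Put $\kappa=1$ in the linear case and $\kappa=2$ in the orthosymplectic case. Let
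\[
m=\tfrac12(\sdim V-\sdim V'-\kappa),\qquad \Sigma=\{x\in m+\Z:|x|\le m\},
\]
and add $0$ to $\Sigma$ in the orthosymplectic case. If $\lambda$ is the character of $\pi^\tp$, let $\tilde\lambda$ be the weight $\lambda+c\,\tr$ restricted to $\g(A)$. It is the $A$-part of the highest weight of the test vector, shifted by the Weyl vector of $\mf b$.

\begin{Def}\label{Def_generic}
An irreducible far $G$-module $\pi$ is \emph{non-singular} if no coordinate of $\tilde\lambda$ lies in $\Sigma$. It is \emph{generic} if, moreover, no $G_0$-composition factor has a coordinate on $\bB$ in $\frac14\Z\cap[-3R,3R]$.
\end{Def}

Any two characters of an irreducible $\pi$ differ by a weight of $\Lambda\g_{\bar1}$. So the set $\Xi=\frac14\Z\cap[-4R,4R]$ has the property stated in the introduction. By Lemma \ref{Lem_ind}, every irreducible $G_0$-module without coordinates in $\Xi$ is the top component of a generic $\pi$.

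\subsection{The vacuum spinor}\label{SS_vac}

Let $\pi$ be irreducible and far, with $L=\pi^\tp$ of character $\lambda$. By \eqref{Eq_restr} and Theorem \ref{Th_Howe}, $N(\pi)$ has finite length over $G_0'$. By (T1) and Theorem \ref{Th_inf}, each of its characters has exactly $n$ coordinates on $\bB'$ in $P$. These differ from the coordinates of $\lambda$ on $\bB_+$ by small numbers. Apart from them and their negatives, all coordinates on $\bB'$ are small. We represent these characters by dominant weights in which the coordinates in $P$ come first. This gives a decomposition
\[
\bB'=\bB'_+\oplus\bB'_0\oplus\bB'_-
\]
which is the same for all of them. Each standard module meets $\bB_0'$ in dimension $2d$, where $d=\frac12(\dim B'-\dim B)$. Let $h'(\nu)$ be the sum of the coordinates of $\nu$ on $\bB'_+$.

Let $\mf l'\subseteq\g'$ be the centraliser of the torus which acts only on $\bB'_\pm$. It contains $\g(A')$ and the $Q'(a',v)$ with $v\in\bB_0'$. Let $\mf u'$ be spanned by the $Q'(a',b')$ with $b'\in\bB'_+$ and the positive even root vectors outside $\mf l'$. Then $\mf l'$ normalises $\mf u'$.

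The pair $(h,h')$ grades $S$, and we call $h+h'$ the \emph{total degree}. Let $S^\tp$ be the piece on which both $h$ and $h'$ are maximal. It is the joint kernel of $\gamma(\bB_+,\bA')$ and $\gamma(\bA,\bB'_+)$, and it is a spinor module for $\gamma(\bA,\bB_0')$. Its weights have coordinates $\frac12\dim A'$ on $\bB_+$ and $\frac12\dim A$ on $\bB'_+$. The algebra $\g(A')$ acts on it by a character. Its weights for $\g(A)$ are $c\,\tr+\eta$, where $\eta$ has coordinates in $\{-d,-d+1,\dots,d\}$.

Now let $\pi$ be non-singular. Let $\bA_+$ be spanned by the basis vectors of $A$ with $\tilde\lambda_i\succeq0$ and, in the linear case, those of $A^*$ with $\tilde\lambda_i\succ0$. It contains one of each pair of dual basis vectors. The \emph{vacuum} $s_0$ spans the kernel of $\gamma(\bA_+,\bB_0')$ on $S^\tp$. This line is the weight space of $S^\tp$ for which $\eta$ equals $d$ on $\bA_+$. It is stable under the Borel subalgebra of $\mf h$ and under $\mf l'_{\bar0}$. So $s_0$ generates an irreducible summand $F\boxtimes F'$ of $S$. Let $(\mu,\mu')$ be the weight of $s_0$.

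Define the dominant weight $\lambda^\circ$ of $\g_0'$ by
\[
\lambda^\circ+\mu'=(\lambda+\mu)^\sharp .
\]
A root orthogonal to $\lambda$ joins two equal coordinates, so it is orthogonal to $\mu$. A root orthogonal to $\lambda^\circ$ lies in $\mf l'_{\bar0}$ or joins two coordinates on $\bB'_+$, so it is orthogonal to $\mu'$. By (T2) we obtain equivalences
\[
T=T_\mu\ \text{ on character }\lambda,\qquad T'=T_{\mu'}\ \text{ on character }\lambda^\circ .
\]

\section{The joint highest weight vectors}\label{S_joint}

Throughout this section $\pi$ is irreducible and far, $L=\pi^\tp$ has character $\lambda$, and $X'\subseteq N(\pi)$ is a non-zero $G'$-submodule. Let $L'\subseteq X'$ be an irreducible $G_0'$-submodule of the same height as $X'$, with character $\lambda'$. Let $Y\ne0$ be the image of $L\otimes L'$ in $\wo$, and let $\xi\in\mc N=\Hom(S,\mc N_0)$ be its test vector for $(\mc W,\mf h)$.

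The first paragraph of the proof of Proposition \ref{Prop_top} applies to both $\g$ and $\g'$. It shows that
\begin{equation}\label{Eq_killed}
Q(a,b)\xi=0\quad(b\in\bB_+),\qquad Q'(a',b')\xi=0\quad(b'\in\bB'_+).
\end{equation}

\subsection{Two lemmas}

\begin{lemma}\label{Lem_match}
Suppose $\mc N_0$ contains a vector of highest weight $(\lambda,\lambda')+\nu$ for $\g(B)\oplus\g(B')$, where $\nu$ has small coordinates on $\bB_+$ and $\bB_+'$. Then these coordinates of $\lambda+\nu$ and $\lambda'+\nu$ agree up to order, on corresponding standard modules. In particular,
\[
h(\nu)-h'(\nu)=\hgt(\lambda')-\hgt(\lambda).
\]
\end{lemma}

\begin{proof}
Both lists consist of $n$ elements of $P$, and $\rho_B$ is small. Apply Theorem \ref{Th_inf}.
\end{proof}

Let $C$ be a standard module of $\g(A)$, $\g(B)$ or $\g(B')$. Let $C'$ be the standard module of the partner algebra with $w(C,C')\neq0$. Put
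\[
\tau_C=\tfrac12(\dim C'-\dim C+\kappa_C),
\]
where $\kappa_C$ is $2$, $1$ or $0$ in the orthogonal, linear or symplectic case. Note that $d-\tau_A=m$.

\begin{lemma}\label{Lem_contract}
Let $Z$ be $S$ or $S^\tp$. Fix a weight vector $v$ such that the generators $\gamma_j=\gamma(e_j^*,v)$, for $e_j\in C$, are non-zero and preserve $Z$. Let $\zeta\in\mc N$ have highest weight $\chi$ for $\g(C)$. Let $\nu$ be a weight such that $\zeta$ vanishes on $Z_{\nu+\varepsilon_i-\varepsilon_j}$ whenever $i<j$.

Let $i$ be the least index with $\zeta(Z_\nu\cap\gamma_iZ)\neq0$, and in the orthosymplectic case assume $i\le\frac12\dim C$. Choose a weight vector $t$ with $\gamma_it\in Z_\nu$ and $\zeta(\gamma_it)\neq0$. If
\[
\sum_j w(e_j,u)\,\zeta(\gamma_jt)=0\qquad\text{for all }u\in C',
\]
then $(\chi+\nu)_i+\tau_C=0$.
\end{lemma}

\begin{proof}
See Appendix \ref{App}.
\end{proof}

\subsection{The component on $S^\tp$}

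\begin{Prop}\label{Prop_far}
There is a weight $\nu$ of $S^\tp$ such that $\xi(S_\nu)$ is non-zero and is killed by all positive root vectors of $\mf h$. The coordinates of $\lambda'$ on $\bB'_+$ are those of $\lambda$ on $\bB_+$ increased by $\frac12(\dim A'-\dim A)$. In particular, every non-zero submodule of $N(\pi)$ has height
\begin{equation}\label{Eq_height}
\hgt(\lambda)+\tfrac n2(\dim A'-\dim A).
\end{equation}
\end{Prop}

\begin{proof}
Choose a real linear function $\ell$ on weights which strictly decreases along the basis of every standard module. Among the weights with $\xi(S_\nu)\neq0$, choose $\nu$ of maximal total degree $k$, and subject to this with $\ell(\nu)$ maximal. Then $\xi$ vanishes on $S_{\nu+\varepsilon_i-\varepsilon_j}$ for $i<j$. By \eqref{Eq_ev}, the positive root vectors of $\mf h$ kill $\xi(S_\nu)$, so Lemma \ref{Lem_match} applies to $\nu$. It remains to show that $S_\nu\subseteq S^\tp$, since the other claims then follow from that lemma.

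\textbf{Case 1.} Suppose $h'(\nu)$ is not maximal. Then $S_\nu\subseteq\gamma(\bA,\bB'_-)S$. So we can choose a standard module $C$ of $\g(B')$ and a weight vector $a\in\bA$ such that, for $\gamma_j=\gamma(e_j^*,a)$ and $\zeta=\xi$, the index $i$ of Lemma \ref{Lem_contract} has $e_i\in\bB'_+$. Let $t$ be as in that lemma. It lies in the piece $S_1\subseteq S$ of bidegree $(h(\nu),h'(\nu)+1)$. Define
\[
\phi:C'\otimes S\to\mc N_0,\qquad \phi(b\otimes s)=\sum_jw(e_j,b)\,\xi(\gamma_js).
\]
This map commutes with $\mf n(B)\oplus\mf n(B')$, and it has two further properties.
\begin{itemize}
\item It vanishes if $s$ has total degree at least $k+2$, because $\gamma_j$ lowers the total degree by at most one.
\item It vanishes if $b\in\bB_+$ and $s\in S_1$. Indeed, $\phi(b\otimes s)$ is the second sum of \eqref{Eq_Q} in $(Q(a,b)\xi)(s)$, which is zero by \eqref{Eq_killed}. The first sum evaluates $\xi$ in total degree $k+2$, so it is zero.
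\end{itemize}
A positive root vector either preserves the bidegree or raises the total degree. By the first property, $\phi(C'\otimes S_1)$ is therefore stable under $\mf n(B)\oplus\mf n(B')$. If it is non-zero, it contains a highest weight vector. By the second property, this vector has highest weight $(\lambda,\lambda')+\nu_1$ with
\[
h(\nu_1)-h'(\nu_1)=h(\nu)-h'(\nu)-2.
\]
This contradicts Lemma \ref{Lem_match}. Hence $\phi(b\otimes t)=0$ for all $b$, and Lemma \ref{Lem_contract} gives $(\lambda'+\nu)_i+\tau_C=0$. But this number lies in $P$.

\textbf{Case 2.} Suppose $h(\nu)$ is not maximal. We take $C$ to be a standard module of $\g(B)$ and $\gamma_j=\gamma(e_j^*,a')$ with $a'\in\bA'$, chosen such that $e_i\in\bB_+$. Now $S_1$ has bidegree $(h(\nu)+1,h'(\nu))$, and $\phi$ is the second sum of \eqref{Eq_Qp}. The two properties hold with $\bB'_+$ in place of $\bB_+$. A highest weight vector in $\phi(C'\otimes S_1)$ comes from $\bB'_0$ or $\bB'_-$, so for it $h-h'$ exceeds $h(\nu)-h'(\nu)$ by $1$ or $2$. As before there is no such vector, and Lemma \ref{Lem_contract} gives the contradiction $(\lambda+\nu)_i+\tau_C=0$.
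\end{proof}

\subsection{The component on the vacuum}

\begin{Prop}\label{Prop_detect}
Let $\pi$ be non-singular and suppose that $L'$ has character $\lambda^\circ$. Then the evaluation map
\[
(F\otimes L)\boxtimes(F'\otimes L')\to\wo_0
\]
is non-zero on $TL\boxtimes T'L'$.
\end{Prop}

\begin{proof}
We may take $\lambda'=\lambda^\circ$. Let $\nu$ be as in Proposition \ref{Prop_far}, with $A$-part $c\,\tr+\eta$. Let $c\,\tr+\eta_0$ be the $A$-part of $\mu$. The $A'$-parts of $\nu$ and $\mu'$ agree. By Theorem \ref{Th_inf}, $\tilde\lambda+\eta$ and $\tilde\lambda+\eta_0$ thus have the same coordinates up to order, on each standard module $C$ of $\g(A)$.

Let $r=\dim(C\cap\bA_+)$, and compare the sums of the $r$ largest coordinates on $C$ for the order $\succ$. For $\tilde\lambda+\eta_0$ this sum is $\tilde\lambda_1+\dots+\tilde\lambda_r+rd$. We have $\eta_i\le d$, and $\tilde\lambda_i\succ\tilde\lambda_j$ for $i\le r<j$. So $\tilde\lambda+\eta$ attains this value only if $\eta_i=d$ for all $i\le r$. Hence $S_\nu=\C s_0$, and $\xi(s_0)$ has highest weight $(\lambda+\mu,\lambda^\circ+\mu')$.

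Suppose the map vanishes on $TL\boxtimes T'L'$. Then its image has no component of character $(\lambda+\mu,\lambda^\circ+\mu')$. So some central $z\in\mc U(\mf h)$ which is non-zero at this character kills $y(s_0)$ for all $y\in Y$. Let $p$ be a projection of $S$ onto $\C s_0$. The operator $y\mapsto z\circ y\circ p$ is given by an element of $\mc W_0\otimes\mathrm{Cl}$. This element kills $Y$, and hence $\xi$. Thus $z\xi(s_0)=0$, a contradiction.
\end{proof}

\begin{Prop}\label{Prop_meet}
If $\pi$ is non-singular, then the character $\lambda^\circ$ occurs in $X'$.
\end{Prop}

\begin{proof}
Put $E=\mc U(\mf l')\xi$. Every non-zero vector in $E$ has highest weight $\lambda$ for $\g_0$, is killed by $\mf u'$, and has the same weight as $\xi$ on $\bB'_\pm$.

\textbf{Step 1.} Let $S_2\subseteq S$ be the piece on which $h'$ is maximal and $h$ is one less than maximal. We claim that $E$ vanishes on $S_2$. Positive root vectors of $\g(B)$ raise $h$ by $0$ or $2$, so $S_2$ is stable under $\mf n(B)\oplus\mf n(B')$. By \eqref{Eq_ev}, so is the span of the vectors $\zeta(s)$ with $\zeta\in E$ and $s\in S_2$. The weights of this span are bounded above, so if it is non-zero it contains a highest weight vector. This contradicts Lemma \ref{Lem_match}, because the equality in that lemma holds for the bidegree of $S^\tp$.

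\textbf{Step 2.} We claim that $\zeta(s_0)\ne0$ for some $\zeta\in E$. Choose a real linear function $\ell$ on the weights of $\g(A)$ which strictly decreases along the standard bases and is positive on $\bA_+$. By Proposition \ref{Prop_far}, there are $\zeta\in E$ and a weight $\nu$ of $S^\tp$ with $\zeta(S_\nu)\neq0$. Choose them with $\ell(\nu)$ maximal.

Suppose $S_\nu\neq\C s_0$. Then $S_\nu$ is spanned by vectors in the subspaces $\gamma(e_j^*,v)S^\tp$ with $e_j\in\bA_+$ and $v\in\bB_0'$. So we can choose $C$ and $v$ in Lemma \ref{Lem_contract}, with $Z=S^\tp$, such that $e_i\in\bA_+$. The vector $t$ of that lemma has a larger value of $\ell$ than $\nu$. Since $Q'(a',v)\zeta\in E$, maximality gives
\[
(Q'(a',v)\zeta)(t)=0\qquad\text{for all }a'\in C'.
\]
The second sum of \eqref{Eq_Qp} evaluates $\zeta$ on $S_2$, so it vanishes by Step 1. The first sum is the one in Lemma \ref{Lem_contract}. We obtain $\tilde\lambda_i+\eta_i+\tau_A=0$ with $\eta_i\in\{-d,\dots,d\}$. Hence $\tilde\lambda_i\in m+\Z$ and $\tilde\lambda_i\le d-\tau_A=m$. Since $e_i\in\bA_+$, we also have $\tilde\lambda_i\ge0$. So $\tilde\lambda_i\in\Sigma$, which is excluded.

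\textbf{Step 3.} The line $\C s_0$ is stable under $\mf l'_{\bar0}$, and hence so is $E^0=\{\zeta\in E:\zeta(s_0)=0\}$. Choose $\zeta\in E\setminus E^0$ of maximal weight, say $\chi-\rho$. Then $\zeta(s_0)$ has highest weight $(\lambda+\mu,\chi+\mu')$. By Theorem \ref{Th_inf}, $\chi+\mu'$ is conjugate to $\lambda^\circ+\mu'$. A conjugating element permutes the coordinates on $\bB'_+$ among themselves, so it fixes $\mu'$. Hence $\chi$ is conjugate to $\lambda^\circ$.

Since $\mf u'$ kills $E$, the centre of $\mc U(\g_0')$ acts on $E$ through the centre of $\mc U(\mf l'_{\bar0})$. It acts on the highest weight vector $\zeta+E^0$ by the character $\lambda^\circ$. If $\lambda^\circ$ did not occur in $X'$, some central $z$ which is non-zero at $\lambda^\circ$ would kill $X'$. Then $z\,\mc U(\g')$ would kill $Y$, and hence $\xi$. This gives $z\zeta=0$, a contradiction.
\end{proof}

\section{The theta correspondence}\label{S_theta}

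\subsection{The socle of $N(\pi)$}

\begin{Prop}\label{Prop_socle}
Let $\pi$ be far and non-singular, with $N(\pi)\neq0$. Then $N_0(T\pi^\tp)\neq0$. The component $N^\circ$ of $N(\pi)$ of generalised character $\lambda^\circ$ has an irreducible socle $L^\circ$, and $T'L^\circ\cong\theta_0(T\pi^\tp)$. Every non-zero submodule of $N(\pi)$ contains $L^\circ$.
\end{Prop}

\begin{proof}
Evaluation gives a homomorphism of $G_0'$-modules
\[
T'N^\circ\to N_0(T\pi^\tp).
\]
Every irreducible submodule of $T'N^\circ$ has the form $T'L'$, with $L'\subseteq N^\circ$ irreducible. The height of $\lambda^\circ$ is \eqref{Eq_height}, which is the height of $N(\pi)$. So Proposition \ref{Prop_detect} applies to $L'$, and the homomorphism is non-zero on $T'L'$. It is therefore injective. By Proposition \ref{Prop_meet}, every non-zero submodule of $N(\pi)$ meets $N^\circ$. The claims now follow from Theorem \ref{Th_Howe}.
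\end{proof}

We write $\theta(\pi)$ for the submodule generated by $L^\circ$, and $\theta(\pi)^\circ=L^\circ$. By the proposition, $\theta(\pi)$ is irreducible and is the socle of $N(\pi)$.

\subsection{Injectivity}

\begin{Prop}\label{Prop_inj}
Let $\pi$ be generic with $N(\pi)\neq0$, and let $\pi_1$ be any irreducible $G$-module which corresponds to $\theta(\pi)$. Then $\pi_1\cong\pi$ or, for the real orthosymplectic pairs, $\pi_1\cong\pi^\sigma$.
\end{Prop}

\begin{proof}
Apply \eqref{Eq_restr} to an irreducible $G_0$-submodule of $\pi_1$. By (T1) and Theorem \ref{Th_inf}, its coordinates on $\bB$ differ by small numbers from the coordinates of $\lambda^\circ$ on $\bB'_\pm$. Hence $\pi_1$ is far. Let $\lambda_1$ be the character of $\pi_1^\tp$. Proposition \ref{Prop_far}, applied to $\theta(\pi)$ inside $N(\pi)$ and inside $N(\pi_1)$, shows that $\lambda$ and $\lambda_1$ agree on $\g(B)$.

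Let $z\in\mc U(\g)$ be invariant under the full complex supergroup $\mathrm{GL}(V)$ or $\mathrm{OSp}(V)$. The invariants of this supergroup in $\mc W$ are generated by $\g'$, by the double commutant theorem of \cite{MS}. So $z$ acts on $\wo$ as an element of $\mc U(\g')$. It therefore acts on $\pi$ and $\pi_1$ by the same scalar.

These scalars can be read off from the test vectors, which are highest weight vectors for $\mf b$. Under the Harish-Chandra homomorphism, the elements $z$ give all supersymmetric power sums of the shifted highest weight; see \cite[Section 2.2]{CW}. Such a power sum is the sum of the $j$-th powers of the coordinates on $A$, plus a function of the $B$-part. As the $B$-parts agree, $\tilde\lambda$ and $\tilde\lambda_1$ have the same coordinates on $A$.

Thus $\pi_1$ is non-singular and gives rise to the same $\lambda^\circ$ and $T'$ as $\pi$. Let $T_1$ be its functor $T$. By Proposition \ref{Prop_socle},
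\[
\theta_0(T_1\pi_1^\tp)\cong T'\theta(\pi)^\circ\cong\theta_0(T\pi^\tp).
\]
By Theorem \ref{Th_Howe}, $T_1\pi_1^\tp$ is isomorphic to $T\pi^\tp$ or to its $\sigma$-conjugate. The construction of $T$ is compatible with $\sigma$, so the same holds for $\pi_1^\tp$ and $\pi^\tp$. Proposition \ref{Prop_top} completes the proof.
\end{proof}

\subsection{Occurrence}

\begin{lemma}\label{Lem_tensor}
If a far $G_0$-module $M$ embeds in a finite direct sum of copies of $\wo_0$, then so does $\bB\otimes M$.
\end{lemma}

\begin{proof}
See Appendix \ref{App}.
\end{proof}

\begin{Prop}\label{Prop_occ}
If $\pi$ is generic and $N_0(T\pi^\tp)\neq0$, then $N(\pi)\neq0$.
\end{Prop}

\begin{proof}
Put $L=\pi^\tp$, and let $L_1$ and $I$ be as in Lemma \ref{Lem_ind}. By Proposition \ref{Prop_top}, $\pi$ is the composition factor of $I$ of maximal height. Suppose $N(\pi)=0$. The functor $N$ is left exact, and Proposition \ref{Prop_far} applies to all other composition factors. So the height of $N(I)$ is smaller than \eqref{Eq_height}. We show that this is false.

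Let $s_1\in S$ span the joint kernel of $\gamma(\bB_+,\bA')$, $\gamma(\bA,\bB'_-)$ and $\gamma(\bA_+,\bB'_0)$. It is killed by the positive root vectors of $\g_0$ and the negative root vectors of $\g_0'$. So it generates an irreducible summand $F_1\boxtimes F_1'$ of $S$. Its weight is $(\mu-2c\,\tr,-\mu'')$, where $\mu''$ has coordinates $\frac12\dim A$ on $\bB'_+$ and is orthogonal to the roots of $\mf l'_{\bar0}$. Put $L_2=T_{\mu-2c\,\tr}L_1$. By \eqref{Eq_restr}, $N(I)$ contains $F_1'^{\,*}\otimes N_0(L_2)$, and hence $T_{\mu''}N_0(L_2)$.

By (T2) we have $T_\beta L_2\cong TL$. So $L_2$ is a summand of $\bB^{\otimes n\dim A}\otimes TL$. Since $TL$ embeds in $\wo_0$, repeated use of Lemma \ref{Lem_tensor} shows that $L_2$ does too. Thus $N_0(L_2)\neq0$, and $T_{\mu''}N_0(L_2)$ is non-zero of height
\[
\hgt(L_2)+\tfrac n2\dim A=\hgt(\lambda)+\tfrac n2\dim A'-n\dim A+\tfrac n2\dim A .
\]
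This number is \eqref{Eq_height}.
\end{proof}

Combining the three propositions, we arrive at the main theorem.

\begin{theorem}[Howe duality]\label{Th_main}
Let $\pi$ be a generic irreducible $G$-module.
\begin{itemize}
\item[(1)] The module $N(\pi)$ has finite length. It is non-zero if and only if $N_0(T\pi^\tp)$ is non-zero.
\item[(2)] In that case $N(\pi)$ has an irreducible socle $\theta(\pi)$, and
\[
\dim\Hom_{G\times G'}(\pi\boxtimes\theta(\pi),\wo)=1.
\]
\item[(3)] The module $\theta(\pi)$ is generated by the irreducible $G_0'$-module $\theta(\pi)^\circ$, which satisfies $T'\theta(\pi)^\circ\cong\theta_0(T\pi^\tp)$.
\item[(4)] The only irreducible $G$-module corresponding to $\theta(\pi)$ is $\pi$, up to $\sigma$ for the real orthosymplectic pairs.
\end{itemize}
\end{theorem}

\begin{proof}
Only the dimension in (2) remains. A homomorphism $\theta(\pi)\to N(\pi)$ maps $\theta(\pi)^\circ$ into the socle of $N^\circ$, which is $\theta(\pi)^\circ$. So it acts there by a scalar, and this scalar determines it.
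\end{proof}

\begin{Cor}
Let $(G,G')$ be unitary or orthosymplectic. Suppose both factors of the even pair are in the stable range, with $G_0$ the smaller member. Then every generic $\pi$ on which the kernel of the covering acts as on $\wo$ occurs in the correspondence.
\end{Cor}

\begin{proof}
In the stable range every genuine irreducible module of the smaller member occurs in the classical correspondence \cite{PP}. Apply Theorem \ref{Th_main}(1).
\end{proof}

\section{The exceptional hyperplanes}\label{S_exc}

We show that neither condition in Definition \ref{Def_generic} can be dropped. For general linear pairs over $\R$, the Schr\"odinger model is the Schwartz superspace on $V_\R\otimes V'_\R$. The pair acts by linear substitutions, twisted by a character. The Fock module is dense in this space, so tempered superdistributions can be viewed as vectors in $\wo$.

\begin{Ex}\label{Ex_22}
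Let $G=\mathrm{GL}(2|2,\R)$ and $G'=\mathrm{GL}(k'|l',\R)$ with $k',l'\ge2$. Evaluation at the origin and the Berezin integral are linearly independent functionals. Each transforms under a character of $G\times G'$. The ratio of these characters is the Berezinian of $g\otimes g'$ times the sign of its determinant on the even part. This ratio is trivial on $G'$, because $\sdim V=0$ and both parts of $V$ have even dimension. So one character of $G'$ either has two different partners, or has one partner with multiplicity at least two. This happens for every value of $\sdim V'$, including those for which $\Sigma$ is empty.
\end{Ex}

\begin{Ex}
Let $G=\mathrm{GL}(1,\R)$ and $G'=\mathrm{GL}(k'|l',\R)$, with $k'$ even and $0<k'\le l'$. Here $B=0$ and $m=\frac12(l'-k')$. Let $0\le j\le 2m$. The polynomials of degree $j$ and the derivatives of order $2m-j$ of the delta distribution transform under the same character $\pi$ of $G$. They give two submodules of $N(\pi)$ with zero intersection. The coordinates of $\pi$ are $\pm(j-m)$, and these run through $\Sigma$. So for this pair no element of $\Sigma$ can be omitted.
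\end{Ex}

The assumptions $\dim A\le\dim A'$ and $\dim B\le\dim B'$ cost nothing. If one of them fails, Theorem \ref{Th_inf}, with the roles exchanged, forces a small coordinate on every module that occurs.

Our results do leave several cases open. We have not optimised $R$, and we do not describe the correspondence on the exceptional hyperplanes. We have also not treated the orthosymplectic pairs with $p+q$ odd or $r+s=2l$, the complex supergroups, or the queer and periplectic pairs.

\appendix

\section{Calculations in the Weyl algebra}\label{App}

Let $C$ and $C'$ be as in Section \ref{S_joint}. For $u$ in a basis of $C'$ put $w_{j,u}=w(e_j,u)$. Let $w^*_{j,u}$ be the multiple of $w(e_j^*,u^*)$ for which $[w^*_{i,u},w_{j,v}]=\delta_{ij}\delta_{uv}$. The element
\[
X_{ji}=\tfrac12\sum_u\big(w_{j,u}w^*_{i,u}+w^*_{i,u}w_{j,u}\big)
\]
is the image in $\mc W_0$ of an element of $\g(C)$, which we denote by the same symbol. It acts on $C$ as the matrix unit $E_{ji}$ in the linear case, and as $E_{ji}$ minus its adjoint in the orthosymplectic case. We have
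\begin{equation}\label{Eq_contr}
\sum_u w^*_{i,u}w_{j,u}=X_{ji}+\tfrac12\dim C'\,\delta_{ij}.
\end{equation}
For the indices $i$ allowed in Lemma \ref{Lem_contract}, the Weyl vector has coordinates
\begin{equation}\label{Eq_rho}
\rho_i=\tfrac12(\dim C+2-\kappa_C)-i.
\end{equation}

\begin{proof}[Proof of Lemma \ref{Lem_contract}]
The vector $\gamma_jt$ has weight $\nu+\varepsilon_i-\varepsilon_j$, so $\zeta(\gamma_jt)=0$ for $j>i$. Apply $w^*_{i,u}$ to the given relation and sum over $u$. By \eqref{Eq_contr},
\[
\big(X_{ii}+\tfrac12\dim C'\big)\zeta(\gamma_it)+\sum_{j<i}X_{ji}\,\zeta(\gamma_jt)=0.
\]
The element $X_{ii}$ acts on $\zeta(\gamma_it)$ by $(\chi-\rho+\nu)_i$. For $j<i$ the element $X_{ji}$ lies in $\mf n(C)$, and $X_{ji}e_j^*=-e_i^*$. So \eqref{Eq_ev} gives
\[
X_{ji}\,\zeta(\gamma_jt)=\zeta(X_{ji}\gamma_jt)=-\zeta(\gamma_it)+\zeta(\gamma_jX_{ji}t).
\]
The last term is zero by the minimality of $i$, since $\gamma_jX_{ji}t\in Z_\nu\cap\gamma_jZ$. Hence
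\[
(\chi+\nu)_i-\rho_i+\tfrac12\dim C'-(i-1)=0.
\]
By \eqref{Eq_rho}, the left-hand side equals $(\chi+\nu)_i+\tau_C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem_tensor}]
Let $M\subseteq\wo_0^{\oplus r}$, and let $C$ be a standard module of $\g(B)$. The map
\[
C\otimes M\to\wo_0^{\oplus r\dim C'},\qquad \sum_je_j\otimes y_j\mapsto\Big(\sum_jw_{j,u}\,y_j\Big)_u,
\]
is a homomorphism of $G_0$-modules. By \eqref{Eq_contr}, its kernel is killed by $\Omega+\frac12\dim C'$, where $\Omega=\sum_{i,j}E_{ij}\otimes X_{ji}$ is the Casimir tensor of $\g(B)$. Suppose $M$ has generalised character $\chi$. On the component of $C\otimes M$ of character $\chi+\varepsilon_j$, the generalised eigenvalue of $\Omega$ is
\[
\tfrac12\big((\chi+\varepsilon_j,\chi+\varepsilon_j)-(\chi,\chi)-(\varepsilon_1,\varepsilon_1+2\rho)\big)=\chi_j-\rho_1.
\]
By (T1) and \eqref{Eq_rho}, the eigenvalues of $\Omega+\frac12\dim C'$ are among the numbers $\chi_j+\tau_C$. These are non-zero because $M$ is far. So the map is injective.
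\end{proof}

\end{document}
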